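\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}

\title{Exact Poisson brackets of gauge-invariant geometric observables in different Lorentz frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Poisson bracket, on the physical phase space of vacuum general relativity, between the lengths that two observers in relative motion assign to a freely falling rod. In Minkowski spacetime the result is exact in the velocity $\beta$, the length $\epsilon$ and the smearing width $\ell$. For an apparatus prepared in the distant past it is strictly positive for all their values with $0<\beta<1$, and for a thin rod it grows as $(2G/\gamma\beta)\ln(\epsilon/\ell)$, with a coefficient independent of the smearing. The same expression governs small, locally prepared rods on an open dense subset of every globally hyperbolic vacuum spacetime. In Minkowski spacetime the bracket of areas is finite without a regulator and non-zero at small velocity, whereas the rest volume commutes with every observable. This extends and corrects a recent kinematical calculation by Assanioussi, Kowalski-Glikman, M\"akinen and Varrin.
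\end{abstract}

\section{Introduction}

Can two observers in relative motion both assign a sharp length to the same object? The question matters because a smallest length is a recurring expectation in quantum gravity \cite{Mead,Hossenfelder}, realized in Loop Quantum Gravity through discrete geometric spectra \cite{RovelliSmolin}. Such a length seems to conflict with Lorentz contraction, and this is one motivation for deforming Lorentz symmetry \cite{Amelino,Magueijo}. Rovelli and Speziale \cite{RS} pointed out that the conflict disappears if the observables of the two observers fail to commute (see also \cite{Varadarajan}). The bracket of areas that they obtained, however, vanishes for a static surface in flat spacetime.

Assanioussi, Kowalski-Glikman, M\"akinen and Varrin \cite{AKMV} recently argued that non-commutativity survives in flat spacetime. For a rod of length $\epsilon$, smeared over a transverse width $\ell$, they found a bracket proportional to $G\beta\epsilon^2/\ell^2$. Their calculation expands the metric about one point, uses the ADM bracket without imposing the constraints, and needs a prescription for a delta function at the end of the rod. It therefore leaves open whether the effect belongs to the physical degrees of freedom of gravity.

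Gauge-invariant distances have been studied in a separate line of work. Jaekel and Reynaud \cite{JR} computed the unequal-time commutator of the radar distance between two test masses. Karydas, Kolo\u{g}lu and Sivaramakrishnan \cite{KKS} did so for the proper distance between two parallel geodesics initialized in the far past, and our rest length agrees with their observable to first order. Khavkine and Bonga \cite{Khavkine,Bonga} studied the fluctuations of a time delay, and commutators of dressed fields and of relational coordinates appear in \cite{DG,FMP}. To our knowledge, no gauge-invariant bracket between the lengths in two Lorentz frames has been computed.

In this article we compute that bracket, with the geometry and the notion of simultaneity used in \cite{AKMV}. The main result is the exact formula \eqref{main}, together with a proof that it never vanishes for $\beta\neq0$. Its limits \eqref{thin} and \eqref{thick} show that the physical bracket is logarithmic in $\epsilon/\ell$ for thin rods and cubic for short ones, so that the term $\epsilon^2/\ell^2$ is absent. Equation \eqref{curved} extends the result to curved vacuum spacetimes, and \eqref{areasmall} and \eqref{volume} treat areas and volumes.

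Section 2 defines the observables and their bracket. Section 3 determines the simultaneity surface without expanding in the coordinates. Section 4 contains the calculation in Minkowski spacetime, Section 5 its extension to curved spacetimes, and Section 6 the results on areas and volumes. We discuss their meaning and their limits in Section 7.

\section{Context and general considerations}

The rod is a one-parameter family of freely falling test particles, labelled by $0\le x\le\epsilon$.\footnote{The rod of \cite{AKMV} sits at fixed spatial coordinates in synchronous gauge, so its points also follow geodesics.} The observer $\cO$ is the particle $x=0$. A second geodesic observer $\bar\cO$ moves along the rod and meets $\cO$ at an event $p$. An event is simultaneous with $p$ for an observer if a light signal emitted at proper time $-s$, counted from $p$, and reflected at that event returns at proper time $+s$. The lengths $L$ and $\bar L$ are those of the curves in which the two simultaneity surfaces cut the world sheet of the rod.

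To obtain Dirac observables we must select the geodesics without reference to coordinates. Near Minkowski spacetime we do so in the distant past, before any gravitational wave arrives. There the particles of the rod are at rest relative to one another, with separations given by their labels, and $\bar\cO$ has velocity $\beta$ relative to them. We take $0<\beta<1$ and write $\gamma=(1-\beta^2)^{-1/2}$. Section 5 replaces this preparation by a local one.

The value of a Poisson bracket at a solution $g$ depends only on the differentials of the observables at $g$. First-order perturbation theory in $h=\delta g$ therefore gives that value exactly. We use the Peierls bracket \cite{Peierls} in the form given in \cite{FH,KhavkineLocal}. If the differentials are $\langle K,h\rangle=\int K^{\mu\nu}h_{\mu\nu}$ and $\langle\bar K,h\rangle$, with $K$ and $\bar K$ smooth, compactly supported and divergence free, the bracket is
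\begin{equation}
2\kappa\,\bigl\langle \bar K,\;E\bigl(K-\tfrac12 g\operatorname{tr}K\bigr)\bigr\rangle,\qquad \kappa=16\pi G .
\label{peierls}
\end{equation}
Here $E$ is the retarded minus the advanced Green operator of the de Donder wave operator, whose principal part is $-\Box$.

In Minkowski spacetime this is the canonical bracket of the transverse traceless (TT) modes, which coordinatize the reduced phase space of the linearized theory:
\begin{equation}
\{h_{ab}(t,\vec x),h_{cd}(t',\vec x')\}=\kappa\int\!\frac{d^3k}{(2\pi)^3}\,\Pi_{ab,cd}\,\frac{\sin\omega(t'-t)}{\omega}\,e^{i\vec k\cdot(\vec x'-\vec x)} .
\label{TT}
\end{equation}
We have set $\vec k=\omega\vec n$, $P_{ab}=\delta_{ab}-n_an_b$ and $\Pi_{ab,cd}=P_{ac}P_{bd}+P_{ad}P_{bc}-P_{ab}P_{cd}$. The rod lies along the first axis. With $\mu=n_1$ we have $\Pi_{11,11}=(1-\mu^2)^2$. In TT gauge $\Gamma^\alpha_{00}=0$, so the particles of the rod stay at $(t,x,0,0)$. Expressions in the TT field that we derive below are gauge invariant.

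Each length is averaged over translated copies of the apparatus. Only the distribution $w(\xi)$ of the relative translation $\xi$ enters the bracket. We take $w$ to be a smooth, radially non-increasing probability density of fixed shape, supported in a ball of radius $\ell$. It may live either on the plane transverse to the rod, as in \cite{AKMV}, or on $\mathbb R^4$, with the Euclidean norm of the frame of $\cO$. Averaging one length with $w$ is allowed. So is averaging both with a density $\varrho$ of this kind, for which $w=\varrho*\varrho$.

Let $\Phi(\lambda)$ be the weight that $w$ gives to the slab $|\xi^2|<\lambda$, extended to negative $\lambda$ as an odd function. Then $\Phi$ is smooth and equals $1$ for $\lambda\ge\ell$. Its derivative is twice a marginal of $w$. Differentiating the marginal under the integral shows that, for $\lambda>0$, $\Phi'$ decreases strictly until it reaches zero.

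\section{Simultaneity surface and induced metric}

Transverse displacements of the observers and light rays change lengths and travel times only at second order. It is therefore enough to work in the $(t,x)$ plane, with
\begin{equation}
ds^2=-dt^2+(1+h)\,dx^2,\qquad h\equiv h_{11}.
\end{equation}
By linearity we may take a plane wave, as in the theory of Doppler tracking \cite{EW}. We write
\begin{equation}
h=e^{i\omega\phi},\qquad \phi=t+\mu x,\qquad H(\phi)=\frac{e^{i\omega\phi}-1}{i\omega},\qquad D=1+\beta\mu .
\end{equation}
The unperturbed rod is static, so a displacement of the simultaneity surface of $\cO$ does not change $L$ at first order. Hence
\begin{equation}
\delta L=\frac12\int_0^\epsilon h(0,x)\,dx=\frac{H(\mu\epsilon)}{2\mu}.
\label{dL}
\end{equation}

For the moving observer the geodesic equations are
\begin{equation}
\frac{d^2t}{d\tau^2}=-\tfrac12\gamma^2\beta^2\,\partial_th,\qquad \frac{d^2x}{d\tau^2}=-\gamma^2\bigl(\beta\,\partial_th+\tfrac12\beta^2\,\partial_xh\bigr).
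\end{equation}
Since $D\ge1-\beta>0$, every wave packet eventually leaves the world line. The solution through $p$ with asymptotic velocity $\beta$ is
\begin{equation}
(t,x)(\tau)=(\gamma\tau,\gamma\beta\tau)-\frac{\beta\,H(\gamma D\tau)}{2D^2}\,\bigl(\beta,\;2+\beta\mu\bigr).
\label{worldline}
\end{equation}

Let the simultaneity surface of $\bar\cO$ meet the particle $x$ at $t=\beta x+\delta t(x)$, and let the signal be emitted and received at $\tau=\mp(x/\gamma+\delta s)$. The unperturbed phases at emission, reflection and reception are $-Dx$, $(\beta+\mu)x$ and $Dx$. We denote the corresponding values of $H$ by $H_-$, $H_0$ and $H_+$. Along a light ray $dt=(1+h/2)|dx|$. Computing the change of $t-x$ on the outgoing leg and of $t+x$ on the returning leg gives
\begin{align}
\delta t+\gamma(1-\beta)\,\delta s-\frac{\beta(2+\beta\mu-\beta)}{2D^2}H_-&=\frac{H_0-H_-}{2(1+\mu)},\label{out}\\
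-\delta t+\gamma(1+\beta)\,\delta s-\frac{\beta(2+\beta\mu+\beta)}{2D^2}H_+&=\frac{H_+-H_0}{2(1-\mu)}.\label{back}
\end{align}
We eliminate $\delta s$ and use the identities $D^2\pm\beta(1\mp\mu)(2+\beta\mu\pm\beta)=(1\pm\beta)^2$. The result is
\begin{equation}
\delta t(x)=\frac{1-\beta\mu}{2(1-\mu^2)}H_0-\frac{1}{4\gamma^2D^2}\left[\frac{1+\beta}{1-\mu}H_++\frac{1-\beta}{1+\mu}H_-\right].
\label{surface}
\end{equation}
As a check, the linear profile $h=\phi$ has $H=\phi^2/2$ and gives $\delta t=\frac14(2\beta^2+\beta\mu-1)x^2$. This agrees with the quadratic expansion in eq.~(3.23) of \cite{AKMV}.

The metric induced on the rod is $\gamma^{-2}+h(\beta x,x)-2\beta\,\partial_x\delta t$. Therefore $\delta\bar L=\frac\gamma2\int_0^\epsilon h(\beta x,x)\,dx-\gamma\beta\,\delta t(\epsilon)$, that is,
\begin{equation}
\gamma\,\delta\bar L=\sum_{j=0,\pm}c_j\,H(b_j\epsilon),\qquad b_0=\beta+\mu,\qquad b_\pm=\pm D,
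\label{dLbar}
\end{equation}
with
\begin{equation}
c_0=\frac{1-\mu^2-\beta\mu}{2(\beta+\mu)(1-\mu^2)},\qquad c_\pm=\frac{\beta(1\pm\beta)}{4D^2(1\mp\mu)} .
\end{equation}
The poles cancel in the sum. Indeed, the right-hand sides of \eqref{out} and \eqref{back} are integrals of $h$ along the rays, so $|\delta L|$ and $|\delta\bar L|$ are bounded by $C\epsilon$, uniformly in $\omega$ and $\mu$. We will need the identities
\begin{equation}
\sum_jc_j=\frac{D+\beta^2}{2D(\beta+\mu)},\qquad \sum_jc_jb_j=\frac12+\frac{\beta^2}{2D},\qquad \sum_jc_jb_j^2=\beta+\frac\mu2 .
\label{sums}
\end{equation}

\section{Lengths in different frames and their Poisson brackets}

Inserting the plane wave amplitudes \eqref{dL} and \eqref{dLbar} in \eqref{TT} gives
\begin{equation}
B\equiv\{L,\bar L\}=\frac{\kappa}{8\pi^3}\int d^2n\,(1-\mu^2)^2\int_0^\infty\omega\,d\omega\;\hat w\;\operatorname{Im}\bigl[\delta L^*\,\delta\bar L\bigr],
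\label{fourier}
\end{equation}
where $\hat w$ is the $w$-average of $\cos\omega(\xi^0+\vec n\cdot\vec\xi\,)$. The integral converges absolutely. For real $a$ and $b$ we have
\begin{equation}
\omega^2\operatorname{Im}\bigl[H(a\epsilon)^*H(b\epsilon)\bigr]=\sin\omega(b-a)\epsilon+\sin\omega a\epsilon-\sin\omega b\epsilon .
\end{equation}
By Dirichlet's integral, $\int_0^\infty\hat w\sin(\omega\lambda\epsilon)\,d\omega/\omega=\frac\pi2f(\lambda)$. Here $f$ is odd, and for $\lambda>0$ it is the probability that $|\xi^0+\vec n\cdot\vec\xi\,|<\lambda\epsilon$. Thus
\begin{equation}
f(\lambda)=\Phi(\lambda\epsilon/\sigma),
\end{equation}
with $\sigma=\sqrt{1-\mu^2}$ for transverse smearing and $\sigma=\sqrt2$ for smearing in spacetime. The frequency integral becomes
\begin{equation}
\int_0^\infty\omega\,d\omega\,\hat w\operatorname{Im}\bigl[H(a\epsilon)^*H(b\epsilon)\bigr]=\frac\pi2\,\Omega(a,b),\qquad \Omega(a,b)\equiv f(b-a)+f(a)-f(b).
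\label{Omega}
\end{equation}
We arrive at the exact bracket of the two lengths:
\begin{equation}
\boxed{\;B=\frac G\gamma\int_{-1}^1d\mu\,(1-\mu^2)^2J(\mu),\qquad J(\mu)=\frac1\mu\sum_{j=0,\pm}c_j\,\Omega(\mu,b_j).\;}
\label{main}
\end{equation}

We now prove that $B>0$ for all $\beta$, $\epsilon$ and $w$, by showing that $J(\mu)>0$ for every $\mu\ne0,-\beta,\pm1$. For $u,v\ge0$ define
\begin{equation}
\Delta(u,v)=f(u)+f(v)-f(u+v)=\int_0^u\bigl[f'(r)-f'(r+v)\bigr]dr .
\end{equation}
By the properties of $\Phi$, this function is symmetric, non-decreasing in each argument, and strictly positive when $u,v>0$.

For $\mu>0$ we have $c_\pm>0$ and $D>D-\mu\ge\beta$. Using \eqref{sums},
\begin{equation}
\mu J=c_0\,\Delta(\mu,\beta)+c_+\Delta(\mu,D-\mu)+c_-\Delta(\mu,D)\ \ge\ \frac{D+\beta^2}{2D(\beta+\mu)}\,\Delta(\mu,\beta)>0 .
\end{equation}
For $\mu=-m<0$ the coefficient $c_0$ has the sign of $\beta-m$, and
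\begin{equation}
mJ=|c_0|\,\Delta_0+c_+\Delta(m,D)+c_-\begin{cases}\Delta(m,D-m),&m\le D,\\ -\Delta(m-D,D),&m>D.\end{cases}
\label{negative}
\end{equation}
Here $\Delta_0=\Delta(m,\beta-m)$ if $m<\beta$, and $\Delta_0=\Delta(m-\beta,\beta)$ if $m>\beta$. The first two terms are strictly positive, so only the case $m>D$ needs an argument.

If $m<\beta$, then $c_+>c_-$ and $\Delta(m,D)\ge\Delta(m-D,D)$. The second term of \eqref{negative} then dominates the third. If $m>\beta$, then $0<m-\beta<D<m$, because $D-(m-\beta)=(1+\beta)(1-m)$. The function $u\mapsto\Delta(u,m-u)$ is concave on $[0,m]$ and vanishes at $u=0$. Hence $\Delta_0\ge\frac{m-\beta}{D}\Delta(D,m-D)$. Moreover,
\begin{equation}
|c_0|\,\frac{m-\beta}{D}=\frac{1-m^2+\beta m}{2D(1-m^2)}>\frac{\beta}{4D(1-m)}\ge c_- .
\end{equation}
The first inequality is equivalent to $(1-m)(2+2m-\beta)>0$, and the second follows from $D\ge1-\beta$. So in this case the first term of \eqref{negative} dominates the third. This proves that
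\begin{equation}
\{L,\bar L\}>0\qquad\text{for all }0<\beta<1,\ \epsilon>0,\ \ell>0 .
\label{positive}
\end{equation}

Consider next a thin rod, $\ell/\epsilon\to0$ at fixed $\beta$. Since $|\Omega|\le3$, the integrand of \eqref{main} is bounded outside small fixed neighbourhoods of $\mu=0$ and $\mu=-\beta$. Near $\mu=0$, once $\ell/\epsilon$ is small enough, all three functions $\Omega(\mu,b_j)$ equal $f(\mu)$. Near $\mu=-\beta$ only the term $j=0$ is unbounded, and $\Omega(\mu,b_0)=-f(\mu+\beta)$. Up to bounded terms, the integrand near these two points is respectively
\begin{equation}
\frac{1+\beta^2}{2\beta}\,\frac{f(\mu)}{\mu}\qquad\text{and}\qquad\frac{1-\beta^2}{2\beta}\,\frac{f(\mu+\beta)}{\mu+\beta}.
\end{equation}
Now $|f(\lambda)|=1$ for $|\lambda|\ge\sqrt2\,\ell/\epsilon$, and $|f(\lambda)|\le C|\lambda|\epsilon/\ell$. Each of the two quotients therefore integrates to $2\ln(\epsilon/\ell)+O(1)$, and
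\begin{equation}
\{L,\bar L\}=\frac{2G}{\gamma\beta}\,\ln\frac\epsilon\ell+O(G).
\label{thin}
\end{equation}
The coefficient is the same for every profile and for both kinds of smearing.

The opposite limit, $\epsilon/\ell\to0$ with transverse smearing, is the one in which the expansion of \cite{AKMV} would be expected to apply. There $\Omega(a,b)=\frac12|\Phi'''(0)|(\epsilon/\sigma)^3\,[ab(b-a)+o(1)]$. The bound $|\Omega|\le\sup|f'''|\,|ab|(|a|+|b|)$ shows that the integrand of \eqref{main}, divided by $(\epsilon/\ell)^3$, is dominated by $C(1-\mu^2)^{-1/2}$. With \eqref{sums} we obtain
\begin{align}
\{L,\bar L\}&\sim\frac{G\beta}{2\gamma}|\Phi'''(0)|\,\epsilon^3\int_{-1}^1d\mu\,\sqrt{1-\mu^2}\,\Bigl(1-\frac{\beta\mu}{2D}\Bigr)\notag\\
&=\frac{\pi G\beta\,(3\gamma+1)}{8\gamma(\gamma+1)}\,|\Phi'''(0)|\,\epsilon^3 .
\label{thick}
\end{align}
Since $\Phi'''(0)\propto\ell^{-3}$, there is no term of order $\epsilon^2/\ell^2$. That term arises in \cite{AKMV} from the unconstrained bracket $\{g_{11},\dot g_{11}\}\propto\delta^{(3)}$, which replaces $(1-\mu^2)^2$ by a constant.\footnote{The constant is $3$ in \cite{AKMV}. The inverse of $P^{ab}=\sqrt q\,(K^{ab}-g^{ab}K)/\kappa$ is $K^{ab}=\kappa\,(P^{ab}-\frac12g^{ab}P)/\sqrt q$, whereas eq.~(4.12) there has a plus sign. With the correct sign the constant is $1$.} For a short rod this gives weight to wave vectors almost parallel to the rod, for which the constraints suppress $h_{11}$.

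One may instead fix the velocity of $\bar\cO$ sharply at $p$, as \cite{AKMV} do, and this case can also be solved exactly. By \eqref{worldline}, the relative velocity at $p$ in our setup is $\beta-\beta h(p)/(2\gamma^2D)$. Resetting it to $\beta$ adds $-\beta^2\epsilon h(p)/(2D)$ to \eqref{dLbar}. Since $\epsilon h(p)=\partial_bH(b\epsilon)|_{b=0}$, eq.~\eqref{Omega} shows that the bracket becomes
\begin{equation}
B-\frac{G\beta^3}{\gamma}\int_0^1d\mu\,(1-\mu^2)^2\,\frac{f'(0)-f'(\mu)}{1-\beta^2\mu^2}.
\label{sharp}
\end{equation}
Fixing the coordinate velocity gives the same result, because $\{L,h(p)\}=0$. For a short rod \eqref{sharp} behaves as $\pi G\beta|\Phi'''(0)|\epsilon^3/4\gamma$, so the quadratic term is again absent. For a thin rod the new term is negative and grows as $\epsilon/\ell$. Equations \eqref{positive} and \eqref{thin} thus rely on preparing the observer before the measurement.

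\section{Lengths in curved spacetime}

Let $(\cM,g)$ be a globally hyperbolic solution of $R_{\mu\nu}=\Lambda g_{\mu\nu}$. We now prepare the apparatus locally. An orthonormal frame $\Theta$ at a point $p$ determines a geodesic $\cO$ and Fermi coordinates about it. Given $T>0$, the particle $x$ of the rod is the geodesic through the points with Fermi coordinates $(-2T,x,0,0)$ and $(-T,x,0,0)$. The observer $\bar\cO$ is the geodesic through $(-T,-\beta T,0,0)$ and $p$. We average each length over $T$ with a smooth weight of fixed shape supported in $(N\epsilon,2N\epsilon)$, where $N\ge1$. This defines functions $L(\Theta,g)$ and $\bar L(\Theta,g)$.

The frame must itself be located by the geometry. Following the idea of intrinsic coordinates \cite{BK}, we use frame components of the curvature and of its covariant derivatives. We need the integrability theorem of Nomizu \cite{Nomizu}, in the form valid in any signature \cite{Melnick,Pecastaing}. It states that over an open dense set of points, called regular, every infinitesimal displacement of the frame that preserves all these components comes from a local Killing field. In an analytic spacetime every point is regular.

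Fix a frame $\Theta_0$ at a regular point, and let $10-r$ be the dimension of the space of local Killing fields there. We can choose $r$ components with independent differentials at $\Theta_0$. Average them along $\cO$, in the parallel frame, with a smooth weight on a short interval that does not depend on $\epsilon$. The resulting functions $Z_A(\Theta,g)$ still have independent differentials.

Let $\Theta_\xi$ be a smooth field of frames extending $\Theta_0$, labelled by the Fermi coordinates $\xi$ of the base point. When the metric varies, we move each $\Theta_\xi$ so that the $Z_A$ keep their values. For $r=10$ this determines the frames. For $r<10$ the undetermined directions are isometries of $g$, and they drop out of the differential of the length. Indeed, $L$ is invariant under local isometries, so $d_\Theta L=\sum_A\lambda^Ad_\Theta Z_A$ for smooth functions $\lambda^A$. The differential is then
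\begin{equation}
\delta L=\delta_gL-\sum_A\lambda^A\,\delta_gZ_A ,
\label{dressed}
\end{equation}
where $\delta_g$ varies the metric and only re-orthonormalizes the frame. For a pure gauge perturbation, $\delta_g$ acts as a displacement of $\Theta$, and \eqref{dressed} vanishes. The same holds for $\bar L$.

Finally, we average both lengths over $\xi$ with the weight $\epsilon^{-4}\varrho(\xi/\epsilon)$, where $\varrho$ is a density on $\mathbb R^4$ as in Section 2. The flat bracket \eqref{main} for this smearing is a positive constant $B$ that does not depend on $\epsilon$. We compare the curved bracket with $B$ in three steps, keeping $N$ fixed in the first two.

\emph{The local term.} Rescale the Fermi coordinates of $\Theta_0$ by $\epsilon$. The metric $\epsilon^{-2}g$ then depends smoothly on $\epsilon$, including at $\epsilon=0$ where it is flat, and the apparatus lies in a fixed compact set. Linearize the geodesic equations and the conditions that define the apparatus. This expresses $\epsilon^{-1}\delta_gL$, in the rescaled variables, as a finite sum of terms
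\begin{equation}
\int du\;k(u,\xi,\epsilon)\cdot\partial^\alpha h\bigl(Y(u,\xi,\epsilon)\bigr).
\end{equation}
Here $u$ ranges over a compact set, $k$ and $Y$ are smooth,\footnote{The emission and reception times merge at $p$. If these times and $t$ are written as multiples of $x$, and the world function is divided by $x^2$, the radar conditions have simple roots. Their solution is therefore smooth up to $x=0$.} and $Y(u,\xi,0)=\xi+Y(u,0,0)$. For small $\epsilon$ the map $\xi\mapsto Y$ is a diffeomorphism, so the average over $\xi$ produces a smooth test tensor. In the original coordinates it is
\begin{equation}
K(x)=\epsilon^{-3}K_\epsilon(x/\epsilon),\qquad K_\epsilon=K_0+O(\epsilon)\ \text{ in } C_c^\infty ,
\label{scaling}
\end{equation}
and similarly for $\bar K$. The kernel of $E$ scales as $\epsilon^{-2}$, so all powers of $\epsilon$ cancel in \eqref{peierls}. Solutions of wave equations depend smoothly on their coefficients. The pairing of $K$ with $\bar K$ is therefore $B_N+O(\epsilon)$, where $B_N$ is the Minkowski bracket for the local preparation.

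\emph{The terms that locate the frame.} The rescaled Fermi metric of any frame $\Theta$ near $\Theta_0$ is flat up to $O(\epsilon^2)$, smoothly in $\Theta$. Hence $d_\Theta L=O(\epsilon^3)$, and $\lambda^A=O(\epsilon^3)$ together with its derivatives. We split $\delta_gZ_A=S'_A+S''_A$ as follows.

The part $S'_A$ comes from varying the curvature. It integrates derivatives of $h$ along a timelike geodesic with a smooth, compactly supported weight. Its wave front set contains only spacelike covectors, so $ES'_A$ is smooth by propagation of singularities \cite{DH}, uniformly in $\xi$.

The part $S''_A$ comes from displacing the geodesic and its frame. It consists of a term in $h(p)$ and an integral of $\nabla h$ along the geodesic with a bounded weight. To estimate it, write $\|U\|_q=\int dt\,\|U(t)\|_{L^q}$. The energy inequality and the embedding $H^1\subset L^6$ give, for tensors supported in a fixed small neighbourhood,
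\begin{equation}
|\langle U,EV\rangle|\le C\,\|U\|_{6/5}\,\|V\|_2 .
\end{equation}
By \eqref{scaling}, $\|K\|_q=O(\epsilon^{-2+3/q})$. At each point of the geodesic, the $\xi$-average of $\lambda^AS''_A$ gives a bump of width $\epsilon$ and height $O(\epsilon^3\epsilon^{-4}\epsilon^{-1})$. Its norm is thus $O(\epsilon^{-1+3/q})$. Every pairing of $S''$ with $K$, $\bar K$ or $S''$ is consequently $O(\epsilon)$. A pairing that contains $S'$ is the value of one of the other functionals on a smooth field of size $O(\epsilon^3)$, and is smaller still.

\emph{The preparation time.} It remains to compare $B_N$ with $B$, which we do in TT gauge. The point with Fermi coordinates $(-T,X,0,0)$ is displaced from the point with the same TT coordinates by
\begin{equation}
-\tfrac12X\,h^\alpha{}_1(-T,0)-X^2\int_0^1du\,(1-u)\,\Gamma^\alpha_{11}(-T,uX).
\label{fermi}
\end{equation}
Only $\alpha=0,1$ affect the lengths, and these components involve only $h_{11}$.

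For the rod, $0\le X\le\epsilon$. On a plane wave, \eqref{fermi} is $e^{-i\omega T}$ times a factor independent of $T$ and bounded by $C\epsilon(1+\omega\epsilon)$. Each particle moves on the straight line through its displaced points at $-2T$ and $-T$. After the average over $T$, its displacement at the times of measurement is at most $C\epsilon(1+\omega\epsilon)/(1+N\omega\epsilon)$.

For $\bar\cO$, $X=-\beta T$. Its velocity differs from that of \eqref{worldline} by $1/T$ times the mismatch of the two world lines at $t=-T$. The contribution of \eqref{fermi} consists of polynomials in $\omega T$ multiplying the phases $e^{-i\omega T(1+u\beta\mu)}$. Since $1+u\beta\mu\ge1-\beta$, their average over $T$ decreases rapidly with $N\omega\epsilon$. The contribution of \eqref{worldline} is bounded by $C|H(-DT)|/T\le C'/(1+\omega T)$. A change $\delta\beta$ of the velocity changes $\bar L$ by $-\gamma\beta\epsilon\,\delta\beta$.

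Both amplitudes in \eqref{fourier} therefore change by at most $C\epsilon(1+\omega\epsilon)/(1+N\omega\epsilon)$. With $v=\omega\epsilon$, and $\hat w$ rapidly decreasing in $v$, this gives
\begin{equation}
|B_N-B|\le CG\int_0^\infty\frac{v\,(1+v)^2\,|\hat w|}{1+Nv}\,dv\le\frac{C'G}{N}.
\end{equation}

Combining the three steps, we find that at every regular point of a globally hyperbolic vacuum spacetime, for $\epsilon$ small enough,
\begin{equation}
\bigl|\{L,\bar L\}_g-B\bigr|\le G\Bigl(\frac CN+C_N\,\epsilon\Bigr).
\label{curved}
\end{equation}
The constant $C$ depends only on $\beta$ and on the averaging weights, while $C_N$ also depends on $N$ and on the geometry near the point. Since $B>0$, the two lengths fail to commute whenever $N$ is large enough and the rod is then taken short enough.

\section{Areas and volumes in different frames}

We return to Minkowski spacetime and the preparation of Section 2. Consider a plate $0\le x\le\epsilon$, $0\le y\le d$ in the plane $z=0$. It is a row of parallel rods, and we let each rod be measured by its own pair of observers, who meet at $t=0$. The variations of the two areas are
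\begin{equation}
\delta A=-\frac12\int dx\,dy\;h_{33}(0,x,y),\qquad \delta\bar A=\int dy\Bigl[\delta\bar L+\frac1{2\gamma}\int dx\;h_{22}(\beta x,x,y)\Bigr].
\end{equation}
Put $\nu=n_2$. The integrals over $y$ produce the factor $|\int_0^de^{i\omega\nu y}dy|^2$, which is $d^2$ times the characteristic function of a triangular distribution. Equation \eqref{Omega} thus holds without any further smearing, with
\begin{equation}
f(\lambda)=\Psi\Bigl(\frac{\lambda\epsilon}{|\nu|d}\Bigr),\qquad \Psi(u)=\begin{cases}2u-u|u|,&|u|\le1,\\ \operatorname{sgn}u,&|u|>1.\end{cases}
\end{equation}
Write $\Omega_j=\Omega(\mu,b_j)$. Using $h_{22}=-h_{11}-h_{33}$ and $\Pi_{33,33}=(\mu^2+\nu^2)^2$, we obtain
\begin{align}
\{A,\bar A\}=\frac{Gd^2}{2\pi\gamma}\int d^2n\,\biggl[&\frac{(\mu^2+\nu^2)^2\,\Omega_0}{2\mu(\beta+\mu)}\notag\\
&+\Pi_{33,11}\Bigl(\frac{\beta\,\Omega_0}{2(\beta+\mu)(1-\mu^2)}-\frac{c_+\Omega_++c_-\Omega_-}{\mu}\Bigr)\biggr].
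\label{area}
\end{align}

This integral converges absolutely. We have $|\Pi_{33,11}|=|2P_{13}^2-P_{11}P_{33}|\le1-\mu^2$, which cancels the poles at $\mu=\pm1$. Also, $f$ is bounded and has Lipschitz constant $2\epsilon/(|\nu|d)$, so
\begin{equation}
|\Omega(a,b)|\le C\sqrt{\min(|a|,|b|)/|\nu|}\,.
\label{half}
\end{equation}
Here and below the constants depend on $\epsilon/d$. An additional smearing does not spoil this bound. By dominated convergence, \eqref{area} is therefore the limit of the smeared brackets, whatever the profile.

To show that it is non-zero, let $\beta\to0$. By \eqref{half}, the second line of \eqref{area} contributes $O(\beta)$. In the first line, we begin with the strips $|\mu|\le2\beta$ and $|\nu|\le\beta$, which have area $O(\beta)$. On their intersection, \eqref{half} gives a contribution $O(\beta^4)$. On the rest of the strips the integrand is bounded. For the first strip this follows from $|\Omega_0|\le C|\mu(\beta+\mu)|/\nu^2$, a consequence of $|\Psi''|\le2$. For the second it follows from $|\Omega_0|\le3$.

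Outside the strips, $\Omega_0=\beta[f'(0)-f'(\mu)]+O(\beta^2/\nu^2)$, and hence
\begin{equation}
\frac{\Omega_0}{\mu(\beta+\mu)}=\frac{2\beta\epsilon}{d\,|\nu|\mu^2}\min\Bigl(1,\frac{\epsilon|\mu|}{d|\nu|}\Bigr)+O\Bigl(\frac{\beta^2}{\mu^2\nu^2}\Bigr).
\end{equation}
Multiplied by $(\mu^2+\nu^2)^2$, the error integrates to $O(\beta)$. With $(\mu,\nu)=\sin\theta\,(\cos\psi,\sin\psi)$, the main term contributes
\begin{equation}
\frac{G\beta\epsilon d}{2\pi\gamma}\int_0^\pi d\theta\,\sin^2\theta\int d\psi\;\frac{\min\bigl(1,(\epsilon/d)|\cot\psi|\bigr)}{|\sin\psi|\cos^2\psi},
\end{equation}
where the strips are excluded. For $\sin\theta>3\beta$ the inner integral is $4(1+\epsilon/d)\ln(\sin\theta/\beta)+O(1)$, and the remaining values of $\theta$ are negligible. We conclude that
\begin{equation}
\{A,\bar A\}=G\,\epsilon\,(\epsilon+d)\,\beta\ln\frac1\beta+O(\beta).
\label{areasmall}
\end{equation}

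Volumes behave differently. For a three-dimensional body made of the same freely falling particles, the rest volume has the differential $\delta V=\frac12\int h_{aa}\,d^3x$. This vanishes identically, because the TT field is traceless. At Minkowski spacetime $V$ therefore commutes with every observable, and in particular with the volume measured in any other frame:
\begin{equation}
\{V,\bar V\}=0 .
\label{volume}
\end{equation}

\section{Summary and discussion}

We have shown that the lengths of a freely falling rod in two Lorentz frames fail to commute as gauge-invariant observables of vacuum gravity. In Minkowski spacetime their bracket is given exactly by \eqref{main}, and it is positive for every velocity, length and admissible smearing. By \eqref{curved}, the same value is approached by small, locally prepared rods in curved spacetime, so the effect does not depend on an asymptotic region.

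This confirms the qualitative conclusion of \cite{AKMV} for lengths, but changes its quantitative form. The inverse square of the smearing width is replaced by the logarithm \eqref{thin} for thin rods and by the cube \eqref{thick} for short ones. The expectation expressed there, that areas and volumes behave like lengths, is only partly borne out. Areas have a finite bracket that needs no regulator, and the rest volume commutes with everything in flat spacetime.

In linearized quantum gravity the two lengths, both smeared, are well-defined field operators on the graviton Fock space, and their commutator is the number $i\hbar B$. In every state they obey
\begin{equation}
\Delta L\,\Delta\bar L\ge\frac\hbar2B>0,\qquad \frac\hbar2B=\frac{\ell_P^2}{\gamma\beta}\ln\frac\epsilon\ell+O(\ell_P^2)\quad\text{as }\ell/\epsilon\to0,
\end{equation}
where $\ell_P^2=\hbar G$. The two operators have no common eigenstate, which is the property required by the argument of \cite{RS}. For a given rod, refining the transverse resolution raises the bound only logarithmically.

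These statements have a definite scope. The rod and the observers are test bodies, so the quantum fluctuations of an apparatus of finite mass are not included. The preparation is part of the definition of the observable, as \eqref{sharp} illustrates. The curved result is a limit of small size in vacuum, and the non-vanishing of the area bracket has been established only for small velocities. Finally, a Poisson bracket does not decide whether geometric spectra are discrete. It does fix the semiclassical limit that the commutator of these observables must have in any quantum theory that reduces to general relativity.

\end{document}
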